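\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\B{{\mathcal B}}
\def\M{{\mathcal M}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}

\title{The groups which occur as intrinsic fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over an algebraically closed field of characteristic zero, a group is the intrinsic fundamental group of a finite dimensional algebra, or of a finite linear category, if and only if it is recursively presented. Each such group occurs with vanishing first Hochschild cohomology, and any two of them occur for a pair of Morita equivalent categories. We also decide whether the fundamental group of a finite category is the Galois group of its universal covering when the latter exists. This is true over an algebraically closed field of characteristic zero, and false over every field of positive characteristic.
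\end{abstract}

\section{Introduction}

The aim of this paper is to determine which groups are intrinsic fundamental groups. The fundamental group of a quiver with relations (see \cite{BG,MP}) is finitely presented when the algebra is finite dimensional, but it changes with the presentation. To remove this dependence, C.~Cibils, M.J.~Redondo and A.~Solotar \cite{CRS12} attached to a linear category $\B$ the automorphism group $\pi_1(\B,b_0)$ of the fibre functor on all its Galois coverings.

This group is a limit over all the connected gradings of $\B$, and the definition gives no indication of its size. It has been studied for particular families of algebras in \cite{CRS10,GS}. For a Schurian category it is the fundamental group of a CW-complex \cite{CRS11}, and every finitely presented group occurs in this way. To our knowledge it was not known whether the fundamental group of a finite dimensional algebra is always finitely generated, or even countable.

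Our main result, Theorem \ref{main}, gives the complete answer over an algebraically closed field of characteristic zero: \emph{the fundamental groups of finite dimensional algebras are exactly the recursively presented groups}, where countably many generators are allowed. The same holds for finite linear categories. Thus only countably many groups occur, and among them are $\mathbb Q$, the Pr\"ufer groups and the free group of countable rank. For categories, the realization is valid over any field. The converse is not: in characteristic $p$ we obtain the product of copies of $C_p$ indexed by the ground field. We do not characterize the groups which occur in positive characteristic.

The construction also settles three points left open by \cite{CRS12}. Firstly, that paper states that $\pi_1$ is the Galois group of the universal covering whenever there is one. Its authors observed in \cite{CRS14} that their proof is incomplete, and turned to universal gradings instead. We prove the statement for finite categories over an algebraically closed field of characteristic zero, and we give counterexamples over $\mathbb Q$, over $\mathbb R$ and over every field of positive characteristic. Secondly, the embedding of $\Hom(\pi_1,k^+)$ in $H^1(\B,\B)$ is obtained in \cite{CRS12}, following \cite{AP}, when some Galois covering has group $\pi_1$. This hypothesis cannot be dropped, since all our realizations have $H^1(\B,\B)=0$. Thirdly, the behaviour of $\pi_1$ under Morita equivalence is raised there as a problem. We show that the fundamental groups of two Morita equivalent categories can be prescribed independently.

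We use the definition of \cite{CRS12,CRS14}, in which a morphism of coverings may involve an automorphism of the base. This is essential, since our groups appear as fixed subgroups of Galois groups under a finite group of automorphisms of the base. The group theory rests on Higman's embedding theorem and on his use of doubles \cite{Hi}; compare \cite{LN} for centralizers of finite subgroups with bad finiteness properties. The upper bound uses the finiteness of the number of gradings in characteristic zero. For algebras this is due to F.~Hindi and W.~Sch\"utzer \cite[Theorem 9.10]{HS}, and the method goes back to R.W.~Richardson \cite{Ri}. We treat gradings as coactions and compute with their matrices, as J.~Bichon did for diagonal algebras \cite{Bi}.

In Section \ref{coherent} we recall how $\pi_1$ is expressed through gradings. In Section \ref{finite} we prove the upper bound and the positive result on universal coverings. In Section \ref{fixed} we write any recursively presented group as a fixed subgroup of a finitely presented one. Section \ref{marked} is the core of the paper: we attach a finite category to an action of a finite group on a finitely presented perfect group, and we classify all its gradings. Its fundamental group is computed in Section \ref{realization}. In Section \ref{algebras} we pass from categories to algebras, and the last section deals with Morita equivalence.

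\section{Gradings, walks and coherent families}\label{coherent}

Let $k$ be a field. We call a $k$-category $\B$ \emph{finite} if it is connected, if it has finitely many objects, none of them zero, and if each space ${}_c\B_b$ of morphisms from $b$ to $c$ is finite dimensional. A finite dimensional algebra is regarded as a finite category with one object. We fix a base object $b_0$, and we denote by $\Aut\,\B$ the group of $k$-linear automorphisms of $\B$ which are the identity on objects.

A morphism between Galois coverings $F$ and $F'$ of $\B$ is a pair of functors $(I,J)$ with $J\in\Aut\,\B$ and $F'I=JF$. The group $\pi_1(\B,b_0)$ is the automorphism group of the functor $F\mapsto F^{-1}(b_0)$. A Galois covering $U$ is \emph{universal} if, for each Galois covering $F$ and each pair of objects with the same image in $\B$, a unique morphism $(I,1):U\to F$ sends the first object to the second. The Galois group of $U$ is denoted $\Aut_1U$.

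A \emph{grading} $X$ by a group $\Gamma(X)$ is a decomposition ${}_c\B_b=\bigoplus_sX^s{}_c\B_b$ of each morphism space such that $(X^t{}_d\B_c)(X^s{}_c\B_b)\subset X^{ts}{}_d\B_b$. The non-zero summands are its \emph{components}. A \emph{homogeneous walk} is a concatenation of non-zero homogeneous morphisms, each travelled forwards or backwards. Its degree is the ordered product of their degrees, inverted for those travelled backwards. The degrees of the closed homogeneous walks at $b_0$ form a subgroup $\Pi(X)$ of $\Gamma(X)$, and $X$ is \emph{connected} if $\Pi(X)=\Gamma(X)$.

\begin{defi}
An automorphism $J\in\Aut\,\B$ is \emph{homogeneous} from $X$ to $Y$ if it maps each component of $X$ into a component of $Y$. A \emph{morphism} $\mu:X\to Y$ is a group map $\Pi(X)\to\Pi(Y)$ for which there is such a $J$ with
\[\mu(\deg_X\omega)=\deg_YJ(\omega)\]
for all closed $X$-homogeneous walks $\omega$ at $b_0$. We say that $J$ \emph{induces} $\mu$. A family of elements $\sigma_X\in\Pi(X)$ is \emph{coherent} if $\mu(\sigma_X)=\sigma_Y$ for every morphism $\mu:X\to Y$.
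\end{defi}

\begin{thm}[{\cite{CM}, \cite[Sections 3 and 4]{CRS14}}]\label{dictionary}
\begin{enumerate}
\item A connected grading $X$ provides a Galois covering $\B\#X\to\B$ with group $\Gamma(X)$. Each Galois covering is isomorphic to one of these through a morphism $(I,1)$.
\item Given $J\in\Aut\,\B$, there is a morphism $(I,J):\B\#X\to\B\#Y$ if and only if $J$ induces a morphism $X\to Y$.
\item The group $\pi_1(\B,b_0)$ is isomorphic to the group of coherent families indexed by the connected gradings.
\end{enumerate}
\end{thm}

Two morphisms $(I,1)$ which agree on an object are equal \cite[Proposition 2.9]{CRS12}, and a Galois group is transitive on fibres. Hence $\B\#X$ is universal if and only if the identity of $\B$ induces a morphism from $X$ to every connected grading.

\begin{rem}\label{all}
A group map $\lambda$ with source $\Gamma(X)$ provides an \emph{induced} grading $\lambda X$ and a morphism $X\to\lambda X$. An automorphism $J$ transports $X$ to an isomorphic grading $JX$. A family $(t_b)$ in $\Gamma(X)$ with $t_{b_0}=1$ provides an isomorphic \emph{conjugate} grading, in which the degree $s$ of a morphism from $b$ to $c$ becomes $t_c^{-1}st_b$.

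If $t_b$ is the degree of a homogeneous walk from $b_0$ to $b$, the conjugate is a connected grading by $\Pi(X)$. Consequently coherent families may be indexed by all the gradings, or by any class of gradings which meets every isomorphism class.
\end{rem}

Number the components $P_i$ of a grading. Its \emph{type} is the list of their sources, targets and dimensions, together with the triples $(i,j,l)$ such that $0\neq P_iP_j\subset P_l$. A finite category admits only finitely many types. The next lemma is the usual construction of the universal group of a grading, see for instance \cite{EK}.

\begin{lem}\label{universalgroup}
For each grading $X$ of a finite category there is a connected grading $X^u$ with the same components and with finitely presented group, such that any $J$ which is homogeneous from $X$ to $Y$ induces a morphism $X^u\to Y$. The group of $X^u$ and the degrees of its components can be chosen to depend only on the type of $X$.
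\end{lem}

\begin{proof}
The components are the edges of a connected graph on the objects. Choose a spanning tree. Take generators $[P_i]$, with relations $[P_i][P_j]=[P_l]$ for the triples in the type and $[P_i]=1$ for the edges of the tree. Give $P_i$ the degree $[P_i]$.

If $J$ is homogeneous from $X$ to $Y$, conjugate $Y$ so that the images of the edges of the tree have degree $1$. Then $[P_i]\mapsto\deg_YJ(P_i)$ respects the relations and defines the morphism. The case $Y=X$, $J=1$ shows that distinct components of the same morphism space keep distinct degrees.
\end{proof}

\section{Finite diagrams of Galois coverings}\label{finite}

In this section $k$ is algebraically closed of characteristic zero and $\B$ is a finite $k$-category. We first show that the limit defining $\pi_1$ reduces to a finite one. The following proposition adapts \cite[Theorem 9.10]{HS} to categories, and we include the proof.

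\begin{pro}\label{orbits}
The decompositions of $\B$ into the components of a grading form finitely many orbits under $\Aut\,\B$.
\end{pro}

\begin{proof}
By Lemma \ref{universalgroup} it is enough to fix a grading $X$, and to consider the gradings by $\Gamma(X)$ whose summands have the same dimensions as those of $X$.

Let $L=\prod\mathrm{GL}({}_c\B_b)$, let $L_0$ be the subgroup preserving each component of $X$, and let $\mathfrak l$ and $\mathfrak l_0$ be their Lie algebras. The group $L$ acts on the space $V$ of families of bilinear maps ${}_d\B_c\times{}_c\B_b\to{}_d\B_b$. Let $V_0$ be the subspace of those compatible with $X$, and let $m\in V$ be the composition of $\B$. A grading as above is of the form $g^{-1}X$, with $g\in L$ and $gm\in Z=Lm\cap V_0$. If $g'm=hgm$ with $h\in L_0$, then $g'^{-1}hg\in\Aut\,\B$ carries $g^{-1}X$ to $g'^{-1}X$. So we must prove that $Z$ is a finite union of $L_0$-orbits.

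Let $n\in Z$. In characteristic zero the tangent space of $Lm$ at $n$ is $\mathfrak l\cdot n$, so $T_nZ\subset\mathfrak l\cdot n\cap V_0$. Let $\xi\in\mathfrak l$ and let $\xi_0\in\mathfrak l_0$ be its degree preserving part. For $f'$ and $f$ of degrees $t$ and $s$, the part of degree $ts$ of
\[(\xi\cdot n)(f',f)=\xi\, n(f',f)-n(\xi f',f)-n(f',\xi f)\]
is $(\xi_0\cdot n)(f',f)$, by cancellation in $\Gamma(X)$. Hence $\xi\cdot n\in V_0$ implies $\xi\cdot n=\xi_0\cdot n$. Therefore $T_nZ=T_n(L_0n)$, and each $L_0$-orbit is open in the variety $Z$. There are finitely many of them.
\end{proof}

\begin{defi}
A group is \emph{recursively presented} if it has a presentation with generators $x_1,x_2,\dots$ and a recursively enumerable set of relators.
\end{defi}

\begin{thm}\label{upper}
The group $\pi_1(\B,b_0)$ is the limit of a finite diagram of finitely presented groups. In particular it is recursively presented.
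\end{thm}

\begin{proof}
Choose gradings $X_1,\dots,X_r$ of the form $X^u$ which represent the orbits of Proposition \ref{orbits}. There are finitely many morphisms $X_i\to X_j$, since the morphism induced by $J$ depends only on the map which $J$ defines on components. Let $H\subset\prod\Gamma(X_i)$ be the limit of this diagram.

For each grading $Y$, Lemma \ref{universalgroup} gives a morphism $\nu:X_i\to Y$ induced by some $J$ which maps the components of $X_i$ onto those of $Y$. So a coherent family is determined by its image in $H$.

Conversely, given $(\sigma_i)\in H$, put $\sigma_Y=\nu(\sigma_i)$. Let $\mu:Y\to Y'$ be induced by $J''$, and let $\nu':X_j\to Y'$ and $J'$ be chosen as above for $Y'$. Then $J'^{-1}J''J$ is homogeneous from $X_i$ to $X_j$, and it induces a morphism $\kappa$ with $\nu'\kappa=\mu\nu$. Hence $\mu\nu(\sigma_i)=\nu'(\sigma_j)$. This shows that $\sigma_Y$ is well defined and that the family is coherent. Thus $\pi_1(\B,b_0)\simeq H$.

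Finally, $H$ is defined inside a finitely presented group by finitely many equalities between homomorphisms to finitely presented groups. So the words which represent its elements can be recursively enumerated. Take them as generators. The relations among them are recursively enumerable as well.
\end{proof}

Next we prove the statement of \cite{CRS12} on universal coverings in the present setting.

\begin{thm}\label{positive}
If $\B$ admits a universal covering $U$, then $\pi_1(\B,b_0)\simeq\Aut_1U$.
\end{thm}

\begin{proof}
Write $U=\B\#X$. The identity induces a morphism from $X$ to every grading, so the components of $X$ refine those of every grading. Let $J\in\Aut\,\B$. Since $X$ and $JX$ have the same number of components, $J$ permutes the components of $X$.

Consider the Jordan decomposition $J=J_sJ_u$ in the algebraic group $\Aut\,\B$. In characteristic zero $J_u$ lies in the identity component, so it preserves each component of $X$. The eigenspaces of $J_s$ form a grading by $k^\times$, so $J_s$ is a scalar on each component of $X$. Hence $J$ preserves each component of $X$.

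It follows that there is exactly one morphism from $X$ to any grading. A coherent family is then freely determined by $\sigma_X\in\Gamma(X)$.
\end{proof}

\section{Fixed subgroups}\label{fixed}

Our next purpose is to obtain each recursively presented group as the fixed subgroup $G^W$ of a finite group $W$ acting on a finitely presented group $G$. We use Higman's theorem \cite{Hi}: a finitely generated group with a recursively enumerable set of relators embeds in a finitely presented group. For normal forms in amalgamated products we refer to \cite[Chapter IV]{LS}.

\begin{lem}\label{intersection}
Let $H$ be recursively presented. There is a finitely presented perfect group $M$ with finitely generated subgroups $L_1$ and $L_2$ such that $L_1\cap L_2\simeq H$.
\end{lem}

\begin{proof}
Let $x_1,x_2,\dots$ be the generators of $H$. Following \cite{HNN}, let $L$ be the HNN extension of $H*\langle a,b\rangle$ defined by
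\[t^{-1}at=b,\qquad t^{-1}b^{-i}ab^it=x_ia^{-i}ba^i\quad(i\geq1).\]
It contains $H$, and each $x_i$ is an explicit word in $a,b,t$. So the double $L*_HL$ is finitely generated and has a recursively enumerable set of relators. It embeds in a finitely presented group $M_0$, and the two copies $L_1,L_2$ of $L$ meet in $H$.

The group $M_0*\mathbb Z$ is generated by finitely many elements of infinite order. Amalgamate each of them in turn with an element of infinite order in a new copy of $A_5*A_5$. The resulting group $M$ is finitely presented and contains $M_0$. It is generated by perfect subgroups, hence it is perfect.
\end{proof}

\begin{pro}\label{groups}
Let $H$ be recursively presented, and let $W$ be a finite group containing $V\times V$ for some non-trivial group $V$. Then $W$ acts faithfully on a finitely presented perfect group $G$ in such a way that $G^W\simeq H$.
\end{pro}

\begin{proof}
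Let $G_1$ be the product of copies of $M$ indexed by $V$, amalgamated over $L_1$. The group $V$ permutes the copies freely. An element outside $L_1$ determines the sequence of copies which appear in its reduced form, so $G_1^V=L_1$.

Let $N\subset G_1$ be generated by the copies of $L_2$. It is finitely generated and $V$-stable. An element of $N$ outside $H=L_1\cap L_2$ is a product of elements of $L_2\setminus H$, with consecutive factors in different copies. Such a product is reduced in $G_1$, so $N\cap L_1=H$.

Let $G_2$ be the product of copies of $G_1$ indexed by $V$, amalgamated over $N$. It is finitely presented and perfect. The first factor of $V\times V$ acts on each copy of $G_1$, and the second permutes the copies. The fixed subgroup of the second factor is $N$, so $G_2^{V\times V}=N^V=H$.

Let $G_3$ be the group of maps $f:W\to G_2$ with $f(vx)=vf(x)$ for $v\in V\times V$, on which $W$ acts by $(wf)(x)=f(xw)$. It is a finite direct power of $G_2$, and $G_3^W\simeq H$. Finally take for $G$ the direct product of $G_3$ with a free product of copies of $A_5$ permuted regularly by $W$. On this last factor the action is faithful and fixes only the identity.
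\end{proof}

\section{Marked algebras and their gradings}\label{marked}

In this section $k$ is any field. We first encode in a finite category a part of the multiplication of an algebra, together with some subspaces.

\begin{defi}\label{category}
A \emph{marked algebra} is a $k$-algebra $R$ with a finite dimensional subspace $E$ and a finite set $\M$ of non-zero subspaces of $E$, one of which is $k=k1$. Let $E^2\supset E$ be the span of the products of two elements of $E$.

The associated category $\B$ has objects $0,1,2,y$ and $x_M$ for $M\in\M$, with base object $0$. All its endomorphism algebras are $k$. The other non-zero morphism spaces are
\begin{gather*}
{}_{x_M}\B_0={}_y\B_1={}_2\B_y=k,\qquad {}_1\B_{x_M}={}_y\B_{x_M}=M,\\
{}_1\B_0={}_y\B_0={}_2\B_1=E,\qquad {}_2\B_0={}_2\B_{x_M}=E^2.
\end{gather*}
Composition is the multiplication of $R$.
\end{defi}

The one-dimensional spaces ${}_{x_M}\B_0$, ${}_1\B_{x_k}$, ${}_y\B_1$ and ${}_2\B_y$ form a spanning tree of the objects. A grading is \emph{normalized} if they have degree $1$. An automorphism or a derivation is \emph{normalized} if it fixes them pointwise or annihilates them, respectively.

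Every grading is conjugate to a normalized one. Every derivation is normalized up to an inner one. Every automorphism is normalized up to a \emph{rescaling} $f\mapsto\alpha_c\alpha_b^{-1}f$ for $f\in{}_c\B_b$, with $\alpha_b\in k^\times$. Rescalings preserve the components of all gradings, so they play no role in morphisms of gradings.

\begin{lem}\label{restriction}
The normalized gradings of $\B$ correspond to the gradings of the vector space $E^2$ for which $1$ has degree $1$, the subspaces $E$ and $M\in\M$ are graded, and the product $E\times E\to E^2$ is graded. The group $\Pi(X)$ is generated by the degrees which occur in $E$. Likewise, a normalized automorphism or derivation is given on all the morphism spaces by a single linear map $E^2\to E^2$.
\end{lem}

\begin{proof}
Consider a morphism space between distinct objects which is not in the tree. Composing with the elements $1$ of the tree gives its inclusion in ${}_2\B_0=E^2$. This inclusion preserves a normalized grading and commutes with a normalized map. The converse for gradings is clear. Each component lies on a closed walk whose other steps belong to the tree, which gives $\Pi(X)$.
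\end{proof}

Now let $W$ be a finite group acting faithfully on a finitely presented perfect group $G$. Choose a finite symmetric $W$-stable generating set of $G$. Let $\Sigma$ be a ball around $1$ for the word metric, whose radius is positive and at least the length of the relators in a finite presentation. Then $\Sigma$ is $W$-stable, $W$ acts faithfully on it, and $G$ is presented by the generators $\Sigma$ and the relations $s\cdot t=st$ for $s,t,st\in\Sigma$.

\begin{defi}
Let $D=k^W$, with its basis of orthogonal idempotents $p_v$ for $v\in W$. We denote by $\B(W,G)$ the category associated with
\[R=D\otimes kG,\qquad E=D\otimes k\Sigma,\qquad \M=\{k,\ k\Sigma\}\cup\{V_s\mid s\in\Sigma\},\]
where $V_s$ is spanned by the elements $p_v\otimes v(s)$ for $v\in W$. Note that $V_1=D$.
\end{defi}

The group $W$ acts on $R$ by $w(p_v\otimes g)=p_{wv}\otimes w(g)$. It preserves $E$ and each marked subspace, so it acts on $\B(W,G)$.

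We treat gradings, automorphisms and derivations together. For a $k$-algebra $\Lambda$, not necessarily commutative, a \emph{$\Lambda$-symmetry} is a right $\Lambda$-linear automorphism $\rho$ of $E^2\otimes\Lambda$ which fixes $1$, maps $E\otimes\Lambda$ and each $M\otimes\Lambda$ onto themselves, and satisfies $\rho(ef)=\rho(e)\rho(f)$ for $e,f\in E$. By Lemma \ref{restriction}:
\begin{itemize}
\item a normalized automorphism is a $k$-symmetry;
\item a normalized derivation $d$ gives the $k[\varepsilon]/(\varepsilon^2)$-symmetry $1+\varepsilon d$;
\item a normalized grading by $\Gamma$ gives the $k\Gamma$-symmetry with $\rho(e)=e\otimes\deg e$ for homogeneous $e$.
\end{itemize}
A symmetry is determined by its values on $D$ and $\Sigma$.

\begin{lem}\label{key}
Let $\rho$ be a $\Lambda$-symmetry. There are orthogonal idempotents $\pi_w\in\Lambda$ for $w\in W$, with sum $1$, and a group map $\gamma:G\to\Lambda^\times$ whose values commute with them, such that
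\[\rho(p_v)=\sum_wp_{wv}\otimes\pi_w,\qquad\rho(s)=\sum_ww(s)\otimes\pi_w\gamma(s)\]
for $v\in W$ and $s\in\Sigma$.
\end{lem}

\begin{proof}
Write $\rho(p_v)=\sum_zp_z\otimes q_{zv}$ and $\rho(s)=\sum_tt\otimes u_{ts}$. The matrix $u$ is invertible. For fixed $z$, the $q_{zv}$ are orthogonal idempotents with sum $1$. The equality $p_vs=sp_v$ shows that each $q_{zv}$ commutes with each $u_{ts}$. Since $\rho(p_v\otimes v(s))\in V_s\otimes\Lambda$, we have $q_{zv}u_{t,v(s)}=0$ unless $t=z(s)$. Equivalently,
\begin{equation}\label{support}
q_{zv}u_{ts}=0\quad\text{unless}\quad t=zv^{-1}(s).
\end{equation}

Suppose that $zv^{-1}\neq z'v'^{-1}$, and choose $s\in\Sigma$ on which they differ. By (\ref{support}) and the commutation, $u_{ts}q_{zv}q_{z'v'}=0$ for every $t$. As $u$ is invertible, $q_{zv}q_{z'v'}=0$. Suppose now that $zv^{-1}=z'v'^{-1}$. Then
\[q_{zv}=q_{zv}\sum_xq_{z'x}=q_{zv}q_{z'v'}=\sum_xq_{zx}q_{z'v'}=q_{z'v'}.\]
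Hence $q_{zv}=\pi_{zv^{-1}}$ for a family $(\pi_w)$ as in the statement.

Let $\gamma(s)=\sum_tu_{ts}$. By (\ref{support}) we have $\pi_w\gamma(s)=\pi_wu_{w(s),s}$, which gives the formula for $\rho(s)$. The element $\gamma(s)$ is the image of $\rho(s)$ under the augmentation $kG\otimes\Lambda\to\Lambda$. Therefore $\gamma(1)=1$, and $\gamma(s)\gamma(t)=\gamma(st)$ whenever $s,t,st\in\Sigma$. Thus $\gamma$ extends to a group map $G\to\Lambda^\times$.
\end{proof}

\begin{cor}\label{rigid}
The normalized automorphisms of $\B=\B(W,G)$ are the elements of $W$, and $H^1(\B,\B)=0$.
\end{cor}

\begin{proof}
If $\Lambda$ is $k$ or $k[\varepsilon]/(\varepsilon^2)$, a single $\pi_w$ is non-zero, and $\gamma$ is trivial because $G$ is perfect. Hence $\rho=w$. For $\rho=1+\varepsilon d$ this forces $d=0$.
\end{proof}

For a subgroup $K$ of $W$ let $K^\vee=\Hom(K,k^\times)$. We say that $K$ is \emph{split} if $|K^\vee|=|K|$. In this case $K$ is abelian and acts diagonalizably on $R$. Let $G_K$ be the largest quotient of $G$ on which $K$ acts trivially. The algebra $R$ is graded by $G$ with $D$ in degree $1$, hence by $G_K$, and $K$ preserves the components of the latter grading. Splitting them into eigenspaces gives a grading of $R$ by $K^\vee\times G_K$.

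The space $E$ and the marked subspaces are $K$-stable and $G$-graded, so we obtain a normalized grading $X_K$ of $\B(W,G)$. For $K=1$ this is a connected grading $X_1$ by $G$.

\begin{thm}\label{gradings}
Let $X$ be a normalized grading of $\B(W,G)$, and let $\pi_w$ and $\gamma=\gamma_X$ be given by Lemma \ref{key}. Then $K=\{w\mid\pi_w\neq0\}$ is a split subgroup of $W$, the map $\gamma$ takes its values in $\Pi(X)$, and $X=\lambda X_K$ for a group map $\lambda:K^\vee\times G_K\to\Pi(X)$ which is injective on $K^\vee$.
\end{thm}

\begin{proof}
We may replace $\Gamma(X)$ by $\Gamma=\Pi(X)$, which is generated by the degrees occurring in $D$ and in $k\Sigma$. Let $\Delta$ be the coproduct of $k\Gamma$. Since $\rho$ is a coaction,
\[\Delta\pi_w=\sum_{w'w''=w}\pi_{w'}\otimes\pi_{w''},\]
and the augmentation of $\pi_w$ is $\delta_{w,1}$. The $\pi_w$ with $w\in K$ are linearly independent, so this formula shows that $K$ is a subgroup. Their span is a subalgebra and a subcoalgebra of $k\Gamma$. Hence it is $kC$ for a subgroup $C$ of order $|K|$.

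Write $\chi\in C$ as $\sum_{w\in K}\chi(w)\pi_w$. The equality $\Delta\chi=\chi\otimes\chi$ says that $w\mapsto\chi(w)$ is a character. So $K$ is split and $C=K^\vee$. Moreover the part of degree $\chi$ of $D$ is the $\chi$-eigenspace of $K$.

The entries of the matrix $u$ span the same space as the degrees occurring in $k\Sigma$, as one sees in a homogeneous basis. They commute with the $\pi_w$, so $C$ is central in $\Gamma$.

The map $k\Gamma\to k[\Gamma/C]$ sends $\pi_w$ to $\delta_{w,1}$. Hence for the induced grading by $\Gamma/C$ we have $\bar\rho(s)=s\otimes\bar\gamma(s)$. This means that $s$ is homogeneous for that grading, of degree $\bar\gamma(s)\in\Gamma/C$. Therefore $\gamma(s)$ lies in the span of a single coset of $C$. Being invertible, it belongs to $(kC)^\times\,\Gamma$. The group $(kC)^\times$ is central, so all the commutators of $(kC)^\times\,\Gamma$ lie in $\Gamma$. Since $G$ is perfect, $\gamma(G)\subset\Gamma$.

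The $\Gamma/C$-component of $k\Sigma$ which contains $s$ is a $\Gamma$-graded subspace, and the elements $\pi_w\gamma(s)$ with $w\in K$ are linearly independent. The formula for $\rho(s)$ then shows that this component contains $w(s)$ for each $w\in K$. So $\gamma w$ and $\gamma$ agree modulo the central subgroup $C$. They agree on commutators, hence on $G$, and $\gamma$ factors through $G_K$.

Put $\lambda(\chi,\bar g)=\chi\gamma(g)$. The symmetry of $\lambda X_K$ is given on $D$ and $\Sigma$ by the formulas of Lemma \ref{key}. Hence $X=\lambda X_K$.
\end{proof}

\section{Realization of fundamental groups}\label{realization}

The gradings $X_K$ with $K\neq1$ might contribute characters of $K$ to the fundamental group. The following condition excludes this.

\begin{defi}
A finite group $W$ is \emph{admissible} over $k$ if each split subgroup is contained in a split subgroup $K'$ such that no non-trivial element of $K'^\vee$ is fixed by the normalizer of $K'$.
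\end{defi}

\begin{exa}\label{admissible}
The group $A_5$ is admissible over every field. Indeed, its subgroups of order $3$ and $5$ are inverted by their normalizers. A subgroup of order $2$ lies in a four-group. The latter is split when the former is, and its normalizer permutes its three non-trivial characters cyclically. There are no other non-trivial abelian subgroups.

If $\ell$ is a prime and $k$ has no primitive $\ell$-th root of unity, an $\ell$-group is admissible, since only its trivial subgroup is split.
\end{exa}

\begin{pro}\label{compute}
If $W$ is admissible, then $\pi_1(\B(W,G),0)\simeq G^W$.
\end{pro}

\begin{proof}
We index coherent families by the normalized gradings. Let $\mu:X\to Y$ be a morphism. By Corollary \ref{rigid} it is induced by some $w\in W$. The tree has degree $1$ in both gradings, so $w$ sends an element of $E$ of $X$-degree $g$ to an element of $Y$-degree $\mu(g)$. That is, $\rho_Yw=(w\otimes\mu)\rho_X$ on $E$. Applying the augmentation of $kG$ we obtain
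\begin{equation}\label{natural}
\mu\,\gamma_X=\gamma_Y\,w.
\end{equation}
Hence each $h\in G^W$ defines a coherent family $(\gamma_X(h))_X$, whose value at $X_1$ is $h$.

Conversely, each $w\in W$ induces the morphism $w:X_1\to X_1$, so any coherent family $\sigma$ has $\sigma_{X_1}\in G^W$. It remains to prove that $\sigma_{X_1}=1$ implies $\sigma=1$.

Let $K$ be split and write $\sigma_{X_K}=(\chi_K,\bar g)$. The grading by $G_K$ is induced from both $X_K$ and $X_1$, so $\bar g=1$. The element $\chi_K$ is the value of $\sigma$ at the grading by the eigenspaces of $K$. Choose $K'\supset K$ as in the definition of admissibility. The normalizer of $K'$ permutes the eigenspaces of $K'$, so it fixes $\chi_{K'}$, which is therefore trivial. The grading by $K^\vee$ is induced from the grading by $K'^\vee$, so $\chi_K=1$. Thus $\sigma_{X_K}=1$ for every $K$, and $\sigma=1$ by Theorem \ref{gradings}.
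\end{proof}

\begin{thm}\label{realize}
Let $k$ be any field and let $H$ be a recursively presented group. There is a finite $k$-category $\B$ without oriented cycles, with all its endomorphism algebras equal to $k$, such that
\[\pi_1(\B,b_0)\simeq H\qquad\text{and}\qquad H^1(\B,\B)=0.\]
\end{thm}

\begin{proof}
The group $W=A_5$ contains $C_2\times C_2$. Take $G$ as in Proposition \ref{groups}, and apply Corollary \ref{rigid} and Proposition \ref{compute} to $\B(W,G)$.
\end{proof}

For $H=\mathbb Z$ we see that $\Hom(\pi_1(\B,b_0),k^+)$ need not embed in $H^1(\B,\B)$. The same construction shows that Theorem \ref{positive} depends on the field.

\begin{thm}\label{negative}
Suppose that for some prime $\ell$ the field $k$ has no primitive $\ell$-th root of unity. This holds for $\mathbb Q$, for $\mathbb R$ and in positive characteristic. Then every recursively presented group is the fundamental group of a finite $k$-category which has a universal covering $U$, with $\Aut_1U$ finitely presented and non-trivial. In particular $\pi_1(\B,b_0)$ need not be isomorphic to $\Aut_1U$.
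\end{thm}

\begin{proof}
Apply Propositions \ref{groups} and \ref{compute} with $W=C_\ell\times C_\ell$. By Theorem \ref{gradings} every normalized grading is induced from $X_1$, so $\B(W,G)\#X_1$ is universal. Its group $G$ is non-trivial, since $W$ acts faithfully on it. For the last assertion take $H=1$.
\end{proof}

We end this section by showing that Proposition \ref{orbits} and Theorem \ref{upper} also fail in positive characteristic.

\begin{exa}\label{modular}
Let $k$ have characteristic $p$, and let $\B$ be associated with
\[R=E=k[\xi,\zeta]/(\xi^p,\ \zeta^p-1),\qquad\M=\{k,\ k\zeta,\ k+k\xi,\ k+k(\xi+\zeta)\}.\]
A normalized automorphism fixes $\zeta$, since $1$ is the only $p$-th root of unity in $k$. It sends $\xi$ to a scalar multiple of itself, since $\xi$ is nilpotent. The last marked subspace then forces it to be the identity.

In a normalized grading $\zeta$ is homogeneous of some degree $g$ with $g^p=1$. There are also homogeneous elements $\xi+\alpha$ and $\xi+\zeta+\alpha'$, with $\alpha,\alpha'\in k$. The second is a combination of the linearly independent homogeneous elements $\xi+\alpha$, $\zeta$ and $1$, so $\xi+\alpha$ has degree $g$. If $g=1$ the grading is trivial.

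For each $\alpha\in k$ there is indeed a grading by $C_p$ in which $\xi+\alpha$ and $\zeta$ have the same non-trivial degree, because $(\xi+\alpha)^p$ is a scalar. The element $\xi+\beta$ is homogeneous for it only if $\beta=\alpha$. So the only morphisms among these gradings are the identities, and
\[\pi_1(\B,0)\simeq\prod_{\alpha\in k}C_p.\]
This group is uncountable when $k$ is infinite.
\end{exa}

\section{Finite dimensional algebras}\label{algebras}

When the objects of a category are merged into one, the degrees of the walks between different objects become new generators of the grading groups. We eliminate them by repeating each object except the base one.

\begin{pro}\label{oneobject}
Let $k$ be a field of characteristic zero and let $\B$ be the category associated with a marked algebra. There is a finite dimensional algebra $A$, Morita equivalent to $\B$, such that $\pi_1(A)\simeq\pi_1(\B,0)$.
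\end{pro}

\begin{proof}
Put $n_0=1$. Choose integers $n_b\geq2$ for the other objects so that the numbers
\[r_b=\frac1{n_b}\sum_cn_c\dim{}_b\B_c\]
are pairwise distinct. This can be done successively along the order of the objects: we have $r_0=1$, while for $b\neq0$ the number $r_b-1$ is a positive integer determined by the earlier choices, divided by $n_b$.

Let $A$ be the algebra of matrices indexed by the pairs $(b,i)$ with $1\leq i\leq n_b$, whose entry in position $((c,i),(b,j))$ lies in ${}_c\B_b$. Let $e_b$ be the idempotent of the block $b$. The quotient of $A$ by its radical is $\bar A=\prod M_{n_b}(k)$. The simple module at $b$ has multiplicity $n_br_b$ in $A$, so each automorphism of $A$ preserves each factor of $\bar A$.

For a connected grading $Y$ of $\B$ we define a grading $\hat Y$ of $A$ by $\Gamma(Y)*F$, where $F$ is free on symbols $t_{b,i}$ with $b\neq0$, and $t_{0,1}=1$. An entry of degree $s$ in position $((c,i),(b,j))$ is given the degree $t_{c,i}\,s\,t_{b,j}^{-1}$.

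First we show that \emph{every grading $X$ of $A$ is induced from some $\hat Y$, up to an inner automorphism}. The traces $\mathrm{tr}_A$ and $\mathrm{tr}_{\bar A}$ of the left regular representations are related by
\[\mathrm{tr}_A(a)=\mathrm{tr}_{\bar A}(z\bar a),\qquad z=\sum r_b\bar e_b.\]
The regular trace of a graded algebra vanishes in degrees other than $1$. The radical of $A$ is the kernel of its trace form, so it is graded. Since the trace form of $\bar A$ is non-degenerate, $z$ has degree $1$. The $\bar e_b$ are polynomials in $z$, so they have degree $1$ too. Lift them to orthogonal idempotents of degree $1$ with sum $1$. After an inner automorphism these are the $e_b$.

The algebra $e_0Ae_0$ is $k$. Suppose that $e_bAe_b$ contains a homogeneous idempotent $f$ of rank one, and that $c$ is joined to $b$ by an edge of the tree. Then $e_cAf$ or $fAe_c$ is a graded module of dimension $n_c$ over $e_cAe_c=M_{n_c}(k)$. A homogeneous basis of it provides homogeneous matrix units in $e_cAe_c$. By induction along the tree, and after another inner automorphism, the standard matrix units of all the blocks are homogeneous. Restrict $X$ to the positions $((c,1),(b,1))$, and let $Y$ be a connected conjugate of this grading of $\B$. Then $X$ is induced from $\hat Y$.

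Next we define a map $\Psi:\pi_1(\B,0)\to\pi_1(A)$. Given $X$, choose for each $b$ a homogeneous primitive idempotent $f_b$ whose image lies in the factor $b$ of $\bar A$. The spaces $f_cAf_b$ form a graded category isomorphic to $\B$. A coherent family $\sigma$ for $\B$ thus provides an element $\Psi(\sigma)_X\in\Pi(X)$, which by coherence does not depend on the isomorphism.

It does not depend on the idempotents either. For another choice $(f'_b)$, the space $f'_bAf_b$ is one-dimensional, spanned by a homogeneous isomorphism $u_b$ between the two idempotents. The element $u_0$ has degree $1$, since its image in $\bar A$ is a non-zero multiple of $\bar e_0$. So $a\mapsto u_cau_b^{-1}$ preserves the degrees of the closed walks at $0$. A homogeneous automorphism of $A$ carries one such choice of idempotents to another, so $\Psi(\sigma)$ is coherent. We have $\Psi(\sigma)_{\hat Y}=\sigma_Y$, hence $\Psi$ is an injective group map.

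Finally let $\tau\in\pi_1(A)$. Conjugation by a matrix which permutes cyclically the indices in each block induces a morphism $\hat Y\to\hat Y$. It fixes $\Gamma(Y)$ and moves every generator of $F$ to another one. By the normal form in a free product, $\tau_{\hat Y}\in\Gamma(Y)$.

Let $\mu:Y\to Y'$ be a morphism of connected gradings, induced by $J$. Let $h_b$ be the degree of the image under $J$ of a homogeneous walk of degree $1$ from $0$ to $b$. Then $h_0=1$, and $\deg J(f)=h_c\,\mu(\deg f)\,h_b^{-1}$ for homogeneous $f\in{}_c\B_b$. Applied to each entry, $J$ induces the morphism $\hat Y\to\hat Y'$ given by $\mu$ and by $t_{b,i}\mapsto t_{b,i}h_b$. Hence $\sigma=(\tau_{\hat Y})_Y$ is coherent. The families $\Psi(\sigma)$ and $\tau$ agree on each $\hat Y$, so they are equal by the first step.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic zero. For a group $H$ the following conditions are equivalent.
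\begin{enumerate}
\item $H$ is the intrinsic fundamental group of a finite dimensional $k$-algebra.
\item $H$ is the intrinsic fundamental group of a finite $k$-category.
\item $H$ is recursively presented.
\end{enumerate}
The algebra and the category can be chosen with zero first Hochschild cohomology.
\end{thm}

\begin{proof}
The first condition is a particular case of the second, which implies the third by Theorem \ref{upper}. The third implies the first by Proposition \ref{oneobject}, applied to the category of Theorem \ref{realize}. Hochschild cohomology is Morita invariant, which gives the last assertion.
\end{proof}

\section{Morita equivalence}\label{morita}

In this section $k$ is any field. We build Morita equivalent categories in which different subgroups of $W$ act as the identity on objects.

Let $\B=\B(W,G)$. We regard the elements of $D$ as functions on $W$. For $O\subset W$, let $e_O$ be its characteristic function and let $D_O=e_OD$. Given a subgroup $W'$ of $W$, let $\B'=\B(W,G;W')$ be obtained from $\B$ by adding one object for each coset $O=W'v$, with
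\[{}_O\B'_O={}_O\B'_0={}_1\B'_O={}_y\B'_O=D_O,\qquad{}_2\B'_O=e_OE,\]
and no other new non-zero morphisms. Composition is again the multiplication of $R$, and the identity of $O$ is $e_O$.

In the additive hull of $\B(W,G;1)$, the object $O$ is the direct sum of the objects $\{v\}$ with $v\in O$. Hence all the categories $\B(W,G;W')$, for fixed $W$ and $G$, are Morita equivalent.

Let $K\subset W'$ be split, and let $F$ be the free group on symbols $t_\beta$ indexed by the cosets $\beta=Kv$. We extend $X_K$ to a grading $\tilde X_K$ of $\B'$ by $(K^\vee\times G_K)*F$ as follows. For $\beta\subset O$, an element of $e_\beta R$ of degree $g$ is given the degree
\begin{itemize}
\item $t_\beta\, g$ as a morphism from $0$ to $O$,
\item $g\,t_\beta^{-1}$ as a morphism from $O$ to $1$, $y$ or $2$,
\item $t_\beta\, g\,t_\beta^{-1}$ as an endomorphism of $O$.
\end{itemize}

\begin{lem}\label{extended}
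Let $X$ be a grading of $\B'$ whose restriction to $\B$ is normalized. Up to an automorphism of $\B'$, it is induced from $\tilde X_K$ for some split $K\subset W'$.
\end{lem}

\begin{proof}
Write $X|_\B=\lambda X_K$ as in Theorem \ref{gradings}, and identify $K^\vee$ with its image. The homogeneous elements of $D$ are the eigenvectors of $K$. On each coset $\beta=Kv$ such an element vanishes either everywhere or nowhere. The subspace $D_O$ of ${}_1\B_0$ is spanned by the compositions through $O$, so it is graded. Hence it is $K$-stable, and $K\subset W'$.

For each $\beta\subset O$ choose homogeneous morphisms $q_\beta:O\to1$ and $0\to O$ which do not vanish at a given point of $\beta$. Their composition is homogeneous, so $q_\beta$ vanishes nowhere on $\beta$. Thus $q=\sum_{\beta\subset O} e_\beta q_\beta$ is invertible in $D_O$. Multiply the morphisms $0\to O$ by $q$, and the morphisms from $O$ to $1$, $y$ and $2$ by $q^{-1}$. This is an automorphism of $\B'$ which is the identity on $\B$. After applying it we may assume that $e_\beta q_\beta=e_\beta$.

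Extend $\lambda$ by $\lambda(t_\beta)=(\deg q_\beta)^{-1}$, and let $X'=\lambda\tilde X_K$. Let $f:0\to O$ have $X$-degree $g$, with $e_\beta f\neq0$. Then $q_\beta f$ is an eigenvector of $K$ with character $\lambda(t_\beta)^{-1}g$, and $e_\beta q_\beta f=e_\beta f$. So $e_\beta f$ has $X'$-degree $g$. Summing over $\beta$, we see that $X$ and $X'$ agree on ${}_O\B'_0$, hence on all the morphisms with source $0$. In particular $e_\beta:0\to O$ has degree $\lambda(t_\beta)$.

Now let $f$ be a morphism with source $O$ and $X$-degree $g$. Its composition with $e_\beta:0\to O$ has degree $g\lambda(t_\beta)$ for $X$, hence for $X'$. This says that $e_\beta f$, as a morphism with source $O$, has $X'$-degree $g$. Therefore $X=X'$.
\end{proof}

\begin{pro}\label{subgroup}
If $W'\simeq A_5$, then $\pi_1(\B(W,G;W'),0)\simeq G^{W'}$.
\end{pro}

\begin{proof}
The group $W'$ acts on $\B'$. Conversely, an automorphism of $\B'$ preserves each subspace $D_O$ of ${}_1\B_0$, so it restricts on $\B$ to an element of $W'$, up to a rescaling. By (\ref{natural}), each $h\in G^{W'}$ defines a coherent family $(\gamma_{X|_\B}(h))_X$.

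Let $Y_K$ be the grading induced from $\tilde X_K$ by $t_\beta\mapsto1$. It is the restriction of the grading of $R$ by $K^\vee\times G_K$. The family above has value $h$ at $Y_1$, and any coherent family $\sigma$ has $\sigma_{Y_1}\in G^{W'}$. Suppose that $\sigma_{Y_1}=1$. The last paragraph of the proof of Proposition \ref{compute}, applied to $W'$ and the gradings $Y_K$, shows that $\sigma_{Y_K}=1$ for every split $K\subset W'$.

Each abelian subgroup of $A_5$ is smaller than its normalizer. So we can choose $n\in W'\setminus K$ normalizing $K$. It induces a morphism $\tilde X_K\to\tilde X_K$, which is the restriction of an automorphism of $(K^\vee\times G_K)*F$ preserving the first factor and sending $t_\beta$ to $t_{n\beta}\neq t_\beta$. By the normal form, $\sigma_{\tilde X_K}$ lies in $K^\vee\times G_K$. Hence it equals $\sigma_{Y_K}=1$, and $\sigma=1$ by Lemma \ref{extended}.
\end{proof}

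\begin{thm}\label{pairs}
Let $k$ be any field, and let $H_1$ and $H_2$ be recursively presented groups. There are Morita equivalent finite $k$-categories whose fundamental groups are $H_1$ and $H_2$ respectively.
\end{thm}

\begin{proof}
Let $W=A_6$, and let $W_1$ and $W_2$ be non-conjugate subgroups isomorphic to $A_5$. Each is its own normalizer. Hence $W_i$ fixes exactly one point of $W/W_i$, and the other subgroup fixes none.

Proposition \ref{groups} gives a non-trivial finitely presented perfect group $G_i$ with an action of $W_i$ such that $G_i^{W_i}\simeq H_i$. Let $\tilde G_i$ be the free product of copies of $G_i$ indexed by $W/W_i$, with the induced action of $W$, which is faithful. The syllables of an element fixed by a subgroup lie in copies stabilized by that subgroup. So $\tilde G_i^{W_i}\simeq H_i$, and $\tilde G_i^{W_j}=1$ for $j\neq i$.

For $G=\tilde G_1\times\tilde G_2$ we obtain $G^{W_i}\simeq H_i$. By Proposition \ref{subgroup}, the Morita equivalent categories $\B(W,G;W_1)$ and $\B(W,G;W_2)$ have the required fundamental groups.
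\end{proof}

Over an algebraically closed field of characteristic zero, Theorem \ref{upper} shows that these are all the pairs which can occur.

\end{document}
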